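\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\ind}{ind}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\F}{\mathbf F}
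\renewcommand{\O}{\mathcal O}\newcommand{\Rob}{\mathcal R}
\newcommand{\m}{\mathfrak m}\newcommand{\rhobar}{\overline\rho}
\newcommand{\Drig}{D_{\mathrm{rig}}}\newcommand{\cts}{\mathrm{cts}}
\newcommand{\htimes}{\widehat\otimes}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Trianguline Galois representations in characteristic $p$ and the boundary of the eigencurve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We consider odd, irreducible, finitely ramified two-dimensional representations of $\Gal_\Q$ over a local field of characteristic $p$. We prove that such a representation is a twist of one carried by the boundary of the extended eigencurve if and only if it is trianguline at $p$ and has infinite projective image. The tame level, weight and $U_p$-eigenvalue are the predicted ones. There is no hypothesis on the residual representation or on the parameters of the triangulation.
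\end{abstract}

\maketitle

\section{Introduction}

Kisin~\cite{Ki1} proposed a form of the Fontaine--Mazur conjecture for overconvergent modular forms. In current terminology, it says that an odd, irreducible, finitely ramified two-dimensional $p$-adic representation of $\Gal_\Q$ lies on the eigencurve, up to twist, exactly when it is trianguline at $p$. Emerton~\cite{Em} proved this under hypotheses on the residual representation.

Andreatta--Iovita--Pilloni~\cite{AIP} and Johansson--Newton~\cite{JN1} enlarged the eigencurve of tame level $N$ to an adic space $\mathscr C(N)$. The new points have residue fields of characteristic $p$, and a question of~\cite{AIP} leads one to ask which Galois representations they carry. We determine the irreducible ones for every odd $p$. Write $\Rob(\delta)$ for the rank-$1$ $(\varphi,\Gamma)$-module attached to a character $\delta$ of $\Q_p^\times$, and $\varepsilon$ for the cyclotomic character.

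\begin{thmintro}\label{main}
Let $p$ be odd and let $L$ be a local field of characteristic $p$. Let $\rho:\Gal_\Q\to\GL_2(L)$ be continuous, odd, irreducible and ramified at finitely many primes, with infinite projective image. Let $N$ be its prime-to-$p$ Artin conductor. Suppose there is an exact sequence
\[ 0\to\Rob(\delta_1)\to\Drig(\rho|_{\Gal_{\Q_p}})\to\Rob(\delta_2)\to0. \]
\begin{enumerate}
\item The character $\delta_1\delta_2^{-1}|_{\Z_p^\times}$ has infinite order. In particular, the parameters are regular.
\item The twist $\rho\otimes(\delta_1\circ\varepsilon)^{-1}$ is the representation attached to a characteristic $p$ point of $\mathscr C(N)$ at which $U_p=\delta_1(p)$.
\end{enumerate}
\end{thmintro}

Bellovin~\cite{Be2} showed that the representations at characteristic $p$ points are trianguline, so we obtain a characterization.

\begin{corintro}\label{iff}
Let $p$ be odd. A continuous, odd, irreducible, finitely ramified $\rho:\Gal_\Q\to\GL_2(L)$ is a twist of the representation at a characteristic $p$ point of some $\mathscr C(N)$ if and only if it is trianguline at $p$ and has infinite projective image.
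\end{corintro}

The closest earlier result, and to our knowledge the only one of this kind in characteristic $p$, is the main theorem of Bellovin~\cite{Be3}. Its hypotheses include that $p\geq5$, that $N=1$, that the parameters are regular, and that the image of $\rhobar$ contains $\SL_2(\F_p)$. Theorem~\ref{main} allows $p=3$, any conductor, and any $\rhobar$, including reducible and dihedral ones. The case of finite projective image is classical (Remark~\ref{finite image}).

A dimension count shows that the trianguline deformations of $\rho$ with fixed determinant form at least a curve. If this curve leaves characteristic $p$, it contains potentially Barsotti--Tate points converging to $\rho$, and these are known to be modular. The use of such points comes from~\cite{JN2} and~\cite{Be3}. Our task is therefore to prove that only finitely many characteristic $p$ deformations are trianguline with a given weight and slope. Unlike modularity, this statement descends immediately from a finite extension of $\Q$.

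We prove it over a totally real field, in two steps. The first is to show that all irreducible characteristic $p$ deformations occur in completed cohomology. We follow the strategy of Skinner--Wiles~\cite{SW} and Pan~\cite{Pan}, which combines connectedness with a Taylor--Wiles argument at a one-dimensional prime. Closely related pro-modularity theorems are due to Zhang~\cite{Zh1,Zh2}; see also~\cite{Th,DT}. We give a direct proof of the version we need. It replaces patching by the freeness criterion of Brochard--Iyengar--Khare~\cite{BIK}; Brochard's original criterion was used in a similar way in~\cite{NT}.

The second step attaches to each trianguline point a $U_p$-eigenvector in completed cohomology with a H\"older property, as a limit of smooth vectors in characteristic $0$. An elementary inequality bounds the number of such eigenvectors. This construction is modelled on Emerton's Jacquet module and on the super-H\"older vectors of Berger--Rozensztajn~\cite{BR}.

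We do not treat $p=2$. The theory of~\cite{Be2} excludes it, and our argument also uses the eigenspaces of complex conjugation.

Section~\ref{s:galois} contains the Galois deformation theory and Section~\ref{s:local} the local representation theory. Section~\ref{s:forms} studies completed cohomology and proves the finiteness statement there. Section~\ref{s:modularity} proves pro-modularity and deduces the main results.

\subsection*{Notation}

Throughout, $p$ is odd and ``irreducible'' means absolutely irreducible; for odd two-dimensional representations there is no difference. Class field theory matches uniformizers with geometric Frobenius elements, so that $\varepsilon(x)=x|x|$. We write $\omega$ for the reduction of $\varepsilon$. The representation attached to an eigenform has $\tr\Frob_\ell=T_\ell$, with $\Frob_\ell$ geometric. We write $h^i=\dim H^i$.

Let $\O\subset\overline\Q_p$ be the ring of integers of a finite extension of $\Q_p(\mu_p)$, with uniformizer $\varpi$ and residue field $\F\subset L$. We enlarge $\O$ and $L$ freely. All determinants are fixed equal to $\psi=\zeta\varepsilon^{-1}$, where $\zeta$ is an $\O^\times$-valued character of finite order prime to $p$.

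A \emph{point} of a complete local noetherian $\O$-algebra is a continuous $\O$-algebra map $y$ to a finite extension of $L$ inside a fixed $\overline L$. It is \emph{constant} if it kills the maximal ideal. The kernels of the non-constant points are the one-dimensional primes containing $\varpi$. A subscript $y$ on a ring or module denotes localization at $\ker y$. For a pseudodeformation ring, $\rho_y$ is the semisimple representation attached to $y$.

\section{Deformation rings and trianguline representations}\label{s:galois}

\subsection{Pseudodeformation rings}\label{ss:pseudo}

Let $A$ be a complete local noetherian $\F$-algebra with residue field $\F$. For a point $y:A\to L$, put $t_y(A)=\dim_L\mathrm{Der}_\F(A,L)$. Derivations are automatically continuous, because $A$ is finite over $A^p$.

\begin{lemma}\label{tangent}
If $y$ is non-constant, then $\edim A_y=t_y(A)-1$. If moreover $A$ is a pseudodeformation ring modulo $\varpi$ and $\rho_y$ is irreducible, then $t_y(A)=h^1(\ad^0\rho_y)$.
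\end{lemma}
\begin{proof}
The residue field $k$ of $A_y$ is a local field, so it is separable over $\F$ and $\dim_k\Omega_{k/\F}=1$. The first claim follows from the conormal sequence. Derivations are the same as deformations of $\tr\rho_y$ to the dual numbers. When $\rho_y$ is irreducible, these are the same as deformations of $\rho_y$ \cite[Theorem 2.22]{Ch}.
\end{proof}

Let $F$ be a totally real field of degree $d$, and let $\Gal_{F,p}$ be the Galois group of its maximal extension unramified outside $p\infty$. Let $\rhobar:\Gal_{F,p}\to\GL_2(\F)$ be semisimple and totally odd, and let $R$ be its pseudodeformation ring \emph{modulo $\varpi$}. A representation is \emph{strongly irreducible} if it is irreducible on every open subgroup.

\begin{lemma}\label{small}
The points $y$ of $R$ for which $\rho_y$ is not strongly irreducible lie in a closed subset $Z\subset\Spec R$ of dimension at most $d$.
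\end{lemma}
\begin{proof}
By Clifford theory, such a $\rho_y$ has finite image, or is reducible, or is induced from one of the finitely many quadratic extensions $K/F$ unramified outside $p\infty$. In the first case $y$ is constant. In the other cases $y$ comes from a deformation of one of finitely many residual characters. These deformations are parametrized by $\F[\![\Theta]\!]$, where $\Theta$ is the pro-$p$ part of $\Gal_{F,p}^{\mathrm{ab}}$, or the anti-invariant pro-$p$ part of $\Gal_{K,p}^{\mathrm{ab}}$. By class field theory $\Theta$ has rank at most $d$. The map $R\to\F[\![\Theta]\!]$ is finite, since the values of the universal character are roots of characteristic polynomials. Take $Z$ to be the union of the closed point and the images of these maps on spectra.
\end{proof}

Call a scheme \emph{$n$-connected} if $\dim(X_1\cap X_2)\geq n$ whenever it is the union of two proper closed subsets $X_1,X_2$. Grothendieck's theorem \cite[XIII, 2.1]{SGA2} says that a quotient of an $n$-dimensional complete local domain by $r$ non-units has $(n-r-1)$-connected spectrum.

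\begin{prop}\label{connected}
There is a $(2d-1)$-connected closed subset $X\subset\Spec R$ containing every point $y$ with $\rho_y$ irreducible.
\end{prop}
\begin{proof}
Put $h^i=h^i(\Gal_{F,p},\ad^0\rhobar)$, so that $h^1-h^2=2d+h^0$. If $\rhobar$ is irreducible, then $R$ has a presentation with $h^1$ variables and at most $h^2$ relations, and we take $X=\Spec R$.

Suppose $\rhobar$ is diagonal, with $\rhobar(\sigma)=\diag(1,-1)$ for a complex conjugation $\sigma$. Then $h^0=1$. Let $\widetilde R$ represent lifts to $\F$-algebras that send $\sigma$ to $\diag(1,-1)$. Its tangent space is $H^1(\ad^0\rhobar)$. Conjugation by the diagonal torus gives the diagonal, upper right and lower left entries weights $0$, $1$ and $-1$. Choosing generators among the entries of the matrices $\rho^{\mathrm{univ}}(g)-\rhobar(g)$, we get a minimal presentation
\[ \widetilde R=\F[\![a_1,\dots,a_{n_0},b_1,\dots,b_{n_+},c_1,\dots,c_{n_-}]\!]/I \]
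with $a,b,c$ of weights $0,1,-1$. Here $n_0+n_++n_-=h^1$, and $n_\pm\geq d$ by the Euler characteristic formula.

The obstruction map $(I/\m I)^*\hookrightarrow H^2(\ad^0\rhobar)$ is equivariant for the torus. Hence $I$ is generated by $r_0$, $r_+$ and $r_-$ elements of weights $0$, $1$ and $-1$, with $r_0+r_++r_-\leq h^2$. The weight $0$ part of the power series ring is $P_0=\F[\![a,b_ic_j]\!]$. By minimality, the generators have the form
\[ f_k,\qquad \sum_i\beta_{ki}b_i,\qquad \sum_j\gamma_{kj}c_j\qquad\text{with } f_k,\beta_{ki},\gamma_{kj}\in\m_{P_0}. \]
Let $\widetilde R_0$ be the weight $0$ part of $\widetilde R$. The trace map $R\to\widetilde R_0$ is surjective. Indeed, the upper left entry of $\rho^{\mathrm{univ}}(g)$ is $a(g)=\frac12(\tr g+\tr\sigma g)$, and $b(g)c(g')=a(gg')-a(g)a(g')$.

We now make the coefficients of the relations generic. Let $V$ be the variety of tuples $(a,b,c,B,C)$, where $B$ is an $r_+\times n_+$ matrix, $C$ is an $r_-\times n_-$ matrix, and
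\[ b\neq0,\qquad c\neq0,\qquad Bb=0,\qquad Cc=0. \]
It is a vector bundle over an irreducible variety. Let $V'$ be the closure of its image under $(a,b,c,B,C)\mapsto(a,(b_ic_j),B,C)$. This is an irreducible cone of dimension
\[ h^1-1+r_+(n_+-1)+r_-(n_--1). \]
Its completed local ring at the vertex is a domain, since the associated graded ring is one. Let $R'$ be the quotient of this domain by the $r_0+r_+n_++r_-n_-$ equations $f=0$, $B=\beta$, $C=\gamma$. Since $h^1-h^2-2=2d-1$, Grothendieck's theorem shows that $X=\Spec R'$ is $(2d-1)$-connected. The ring $R'$ is a quotient of $P_0$ in which the weight $0$ part of $I$ vanishes. It is therefore a quotient of $R$.

Finally, suppose $\rho_y$ is irreducible, and diagonalize $\rho_y(\sigma)$. All products $b(g)c(g')$ have absolute value less than $1$. After extending $L$ and conjugating by a diagonal matrix, so do all $b(g)$ and $c(g)$. We obtain a point of $\widetilde R$, at which $b\neq0$ and $c\neq0$ by irreducibility. Then $(a,b,c,\beta,\gamma)\in V(\overline L)$, so $y\in X$.
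\end{proof}

\subsection{Parameters}

We use the following results of Bellovin~\cite{Be1,Be2} on $(\varphi,\Gamma)$-modules for $\Q_p$ with coefficients in a pseudoaffinoid algebra.
\begin{enumerate}
\item[(T1)] The functor $\Drig$ is exact and commutes with tensor operations and base change. The cohomology of $\Drig(r)$ is the Galois cohomology of $r$.
\item[(T2)] The cohomology of a module of rank $n$ is computed by a perfect complex in degrees $[0,2]$, of Euler characteristic $-n$, compatibly with base change.
\item[(T3)] Over $L$, every module of rank $1$ is some $\Rob(\delta)$. The space $H^0(\Rob(\delta))$ is $L$ if $\delta=1$ and zero otherwise, and $H^2(\Rob(\delta))=0$ unless $\delta=\omega$.
\end{enumerate}

\begin{definition}
Let $r$ be a two-dimensional representation of $\Gal_{\Q_p}$ over a local field, with determinant $\psi$. A character $\delta$ of $\Q_p^\times$ is a \emph{parameter} of $r$ if $H^0(\Drig(r)(\delta^{-1}))\neq0$. In characteristic $0$, we call $(r,\delta)$ a \emph{weight two pair} if in addition $v_p(\delta(p))<1$ and $\delta|_{1+p\Z_p}$ is non-trivial of finite order.
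\end{definition}

\begin{lemma}\label{parameters}
Let $r$ be defined over $L$, with parameter $\delta$. Then $\Drig(r)$ is an extension of $\Rob(\psi\delta^{-1})$ by $\Rob(\delta)$, and $r$ has at most two parameters. If $r$ is reducible, then $\delta$ is one of its constituents. If $r$ is irreducible, then $|\delta(p)|\neq1$ and $\delta$ determines $r$.
\end{lemma}
\begin{proof}
By (T3), a non-zero map between modules of rank $1$ is an isomorphism. Applying this to the saturation of $\Rob(\delta)$ in $\Drig(r)$ gives the extension. It also shows that every parameter is a graded piece of every triangulation, which gives the next two claims.

Suppose $r$ is irreducible. If $|\delta(p)|=1$, then $\delta$ is a Galois character, and it embeds in $r$ by (T1). So $|\delta(p)|\neq1$, and $H^1(\Rob(\delta^2\psi^{-1}))$ is a line by (T2) and (T3). The extension is non-split because $\Drig(r)$ has only scalar endomorphisms. Thus $\delta$ determines $\Drig(r)$, and hence $r$.
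\end{proof}

\begin{lemma}\label{weight two}
If $(r,\delta)$ is a weight two pair, then $r$ is potentially crystalline with Hodge--Tate weights $0,1$ and Weil--Deligne representation $\delta\oplus\zeta|\cdot|^{-1}\delta^{-1}$.
\end{lemma}
\begin{proof}
The saturation of $\Rob(\delta)$ is $\Rob(x^{-k}\delta)$ for an integer $k\geq0$. Since $\Drig(r)$ is \'etale, $k\leq v_p(\delta(p))$, so $k=0$. The submodule and quotient are then de Rham of weights $0$ and $1$ respectively, so $r$ is de Rham \cite[Proposition 2.3.4]{BC}. The two smooth characters differ on inertia, so the monodromy vanishes.
\end{proof}

\subsection{Approximation by weight two pairs}

Fix a non-principal ultrafilter on the positive integers. Limits, and the phrase ``almost all'', refer to it. Suppose we are given absolute values $|\cdot|_n$ on $\overline\Q_p$, each a power of the usual one, with $|p|_n\to0$. Bounded sequences modulo null sequences form a valued field $\Omega$ containing $\F$. Given an isometric $\F$-embedding $L\subset\Omega$, we write $a_n\to a$ if $(a_n)$ represents $a\in L$.

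\begin{prop}\label{approx}
Let $\mathcal G$ be $\Gal_{\Q_p}$ or $\Gal_{\Q,S}$. Let $\rho:\mathcal G\to\GL_2(\O_L)$ be irreducible over $L$, and let $\delta$ be a parameter of $\rho|_{\Gal_{\Q_p}}$ of infinite order. Let $A^\square$ be an integral quotient of the universal lifting ring of $\rhobar$ such that $\rho$ comes from a point $x$ of $A^\square$. Consider the pairs $(\rho',\delta')$, where $\rho'$ is irreducible and comes from a point of $A^\square$, and $\delta'$ is a parameter of it. Assume one of the following.
\begin{enumerate}
\item[(a)] $\dim A^\square\geq6$, and the pairs with $\delta'|_{\Z_p^\times}=\delta|_{\Z_p^\times}$ and $|\delta'(p)|=|\delta(p)|$ form finitely many isomorphism classes over $\overline L$.
\item[(b)] $\dim A^\square\geq7$, and the pairs with $\delta'=\delta$ form finitely many such classes.
\end{enumerate}
Then, for a suitable $L\subset\Omega$, there are continuous maps $x_n:A^\square\to\overline\Q_p$ and characters $\delta_n$ such that $(\rho_{x_n}|_{\Gal_{\Q_p}},\delta_n)$ is a weight two pair, and $x_n\to x$ and $\delta_n\to\delta$ pointwise.
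\end{prop}
\begin{proof}
We may assume $\O_L=\F[\![u]\!]$. We first lift $\delta|_{\Z_p^\times}$ to a character $\kappa$ with values in $\O[\![u]\!]^\times$ and choose elements $u_n\in\overline\Q_p$.

If $\delta(1+p)\neq1$, choose $\kappa(1+p)\in1+u\O[\![u]\!]$. By Weierstrass preparation, there is a $u_n$ of positive valuation at which $\kappa(1+p)$ is a primitive $p^n$-th root of unity. If $\delta(1+p)=1$, let $\kappa(1+p)$ be a primitive $p$-th root of unity and let $u_n=p^{1/n}$. In both cases $v_p(u_n)\to0$. Normalize $|u_n|_n=|u|$. Evaluation at the $u_n$ then embeds $L$ isometrically in $\Omega$.

Write $A^\square$ as a quotient of $\O[\![z_1,\dots,z_s]\!]$, where each $z_k$ is a matrix entry of the universal lift minus a constant. Lift $x(z_k)$ to $\tilde z_k\in u\O[\![u]\!]$, and lift $\delta(p)$ to $\alpha\in u^\Z\O[\![u]\!]^\times$. For integers $i,j\geq1$ put
\[ C_0=\O[\![u]\!]\langle\varpi/u^j\rangle,\quad C=C_0[1/u],\quad A=C\langle w_1,\dots,w_s\rangle\otimes_{\O[\![z]\!]}A^\square, \]
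where $z_k\mapsto\tilde z_k+u^iw_k$. The ring $C$ is a domain with $C/\varpi=L$. In case (b), extend $\kappa$ to a character $\delta_A$ by $\delta_A(p)=\alpha$. In case (a), replace $A$ by $A\langle w_0\rangle$ and put $\delta_A(p)=\alpha(1+u^iw_0)$.

Write $x$ also for the maximal ideal $(\varpi,w)$ of $A$. Increasing $i$ and $j$ is a flat base change, and it makes any given element outside $x$ a unit. Apart from the variable $w_0$, the completion of $A_x$ is the completion of the domain $A^\square[\![u]\!]$ at a one-dimensional prime. So $\dim A_x\geq7$ in both cases.

By Lemma~\ref{parameters}, (T2) and (T3), the module $\Drig(\rho|_{\Gal_{\Q_p}})(\delta^{-1})$ has $(h^0,h^1,h^2)=(1,3,0)$. For large $i,j$, the cohomology of its deformation over $A$ is therefore computed by a complex $[A\to A^3]$. Let $A'$ be the quotient of $A$ by the three entries of this map. Its maximal ideals are those at which $\delta_A$ is a parameter, and $\dim A'_x\geq4$.

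The $L$-affinoid algebra $A'/\varpi$ defines a closed subspace of a polydisc. For large $i$ its points are irreducible representations. By hypothesis they lie in finitely many orbits of $\PGL_2$. Hence they lie in an algebraic subset of dimension at most $3$, and $\dim A'/\varpi\leq3$. It follows that $\varpi$ is not nilpotent in $A'_x$. Choose a prime $\mathfrak p\subset x$ of $A'$ with $\varpi\notin\mathfrak p$ and $\dim(A'/\mathfrak p)_x=1$, and put $B=A'/\mathfrak p$.

After increasing $i$ and $j$, the ring $B$ is still $\varpi$-torsion-free and $x$ is the only prime of $B/\varpi$. Thus $w_k^m\in\varpi B$ for some $m$ and all $k$. After increasing $j$ alone, $w_k^m\in uB_0$, where $B_0$ is the image of $C_0\langle w\rangle$. So $B$ is finite over $C$. It has positive rank over the discrete valuation ring $C_{(\varpi)}$, so $\Spec B\to\Spec C$ is surjective.

For large $n$, evaluation at $u_n$ is defined on $C$, and we extend it to $x_n:B\to\overline\Q_p$. Since $w_k^m\in\varpi B$, we have $x_n(w_k)\to0$. Hence $x_n\to x$ and $\delta_n:=x_n\circ\delta_A\to\delta$. Finally, $v_p(\delta_n(p))$ is a fixed multiple of $v_p(u_n)$, so it is less than $1$ for large $n$.
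\end{proof}

\begin{cor}\label{local approx}
If $r:\Gal_{\Q_p}\to\GL_2(\O_L)$ is irreducible over $L$ with parameter $\delta$, then $(r,\delta)$ is a limit of weight two pairs.
\end{cor}
\begin{proof}
Obstruction theory and the local Euler characteristic formula show that every component of the lifting ring has dimension at least $7$. Lemma~\ref{parameters} supplies the other hypotheses of case (b).
\end{proof}

\section{Representations of $\GL_2(\Q_p)$}\label{s:local}

\subsection{Blocks}

Let $\overline r:\Gal_{\Q_p}\to\GL_2(\F)$ be semisimple, with pseudodeformation ring $R_p$ over $\O$. The ring $R_p/\varpi$ has dimension $3$~\cite{BJ}. At irreducible points $R_p$ is $\O$-flat, because the framed rings are \cite[Corollary 5.4]{BIP}.

Consider the block attached to $\overline r\otimes\omega$ in the category of locally finite smooth representations of $\GL_2(\Q_p)$ on $\O$-torsion modules with central character $\zeta$. Let $P$ be the sum of the projective envelopes of the duals of its irreducible objects, taken twice if $\overline r$ is irreducible. Put $E=\mathrm{End}(P)$. The functor $H\mapsto\Hom(P,H^\vee)$ is an anti-equivalence from the block to compact right $E$-modules, and $H^\vee=\Hom(P,H^\vee)\htimes_EP$. Let $e\in E$ be the idempotent cutting out the summands that belong to infinite-dimensional representations.

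We use the following facts. A twist by $\varepsilon$ identifies $R_p$ with the ring used in~\cite{PT}.
\begin{enumerate}
\item[(P1)] $E$ is a finite $R_p$-algebra, and $eEe$ is the maximal $\O$-torsion-free quotient of the Cayley--Hamilton algebra of $\Gal_{\Q_p}$ over $R_p$ \cite[Theorems 1.3, 1.4 and \S1.1]{PT}. (This algebra is isomorphic to its opposite.)
\item[(P2)] The representation $J=(P/\varpi)^\vee$ is injective as a smooth $\F$-representation of $\GL_2(\Z_p)$ with central character $\zeta$ \cite{EP1}, \cite[\S5]{Pas}.
\item[(P3)] Each irreducible $\pi$ in the block has a resolution by compact inductions
\[ 0\to\ind_{\mathcal K_1}W_1\to\ind_{\mathcal K_0}W_0\to\pi\to0, \]
where $\mathcal K_0,\mathcal K_1$ are the stabilizers of a vertex and an edge of the tree, and the $W_i$ are finite-dimensional \cite[III.3]{Co}. The invariants of $\pi$ under the principal congruence subgroup $K(k)$ have dimension $O(p^k)$~\cite{Mo}.
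\end{enumerate}

Given a map from $R_p$ to a local field $k$ and a finite-dimensional left module $V$ over $eEe\otimes_{R_p}k$, put
\[ \Pi(V)=\Hom_{eEe}^{\cts}(eP,V). \]
With the supremum norm, this is an admissible unitary Banach representation. By (P1), the simple modules $V$ are constituents of the Galois representation attached to $R_p\to k$.

For a character $\eta$ of $\Q_p^\times$, let $I(\eta)$ be the unnormalized induction of $\eta\otimes\zeta\eta^{-1}$ from the lower triangular Borel subgroup. In characteristic $0$, if $V\neq0$ then $\Pi(V)$ is non-zero, so it contains an irreducible closed subrepresentation. These are classified in~\cite{CDP}, compatibly with the action of $R_p$ \cite[Theorem 1.2]{PT}. Together with~\cite{BB}, this gives the following, after a finite extension of scalars.
\begin{enumerate}
\item[(P4)] If $(r,\delta)$ is a weight two pair with $r$ irreducible, then $\Pi(r)$ contains the smooth induction $I(\delta)$. If $V$ is a constituent of $\chi_1\oplus\chi_2$ with $\chi_1\chi_2^{-1}\neq1,\varepsilon^{\pm1}$, then $\Pi(V)$ contains one of the continuous inductions $I(\chi_1)$, $I(\chi_2)$.
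\end{enumerate}

\begin{lemma}\label{morita}
Put $\overline E=E/\varpi$ and let $y$ be a non-constant point of $R_p$. Then $\overline E_y=\overline E_ye\overline E_y$. If $\rho_y$ is irreducible, then $\overline E_y$ is free over $(R_p/\varpi)_y$.
\end{lemma}
\begin{proof}
Modules over $\overline E/\overline Ee\overline E$ correspond to $\F$-representations whose constituents are all characters. The perfect group $\SL_2(\Q_p)$ acts trivially on these. They are semisimple, because $\Q_p^\times\SL_2(\Q_p)$ has index $4$. So $\overline E/\overline Ee\overline E$ is finite and vanishes at $y$.

At an irreducible point the Cayley--Hamilton algebra is Azumaya \cite[Corollary 2.23]{Ch}, and hence $\O$-flat. By (P1), $e\overline E_ye$ is free. So is the Morita equivalent algebra $\overline E_y$.
\end{proof}

\subsection{Rapid vectors}

Consider a unitary Banach representation with central character $\zeta$. A vector $\phi$ has \emph{weight} $\kappa$ if $\mat ab01\phi=\kappa(a)\phi$ for $a\in\Z_p^\times$ and $b\in\Z_p$. The operator $U=\sum_{a=0}^{p-1}\mat pa01$ preserves such vectors. For $k\geq1$ put
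\[ \mu_k(\phi)=\sup_{c\in p^k\Z_p}\left\|\mat10c1\phi-\phi\right\|,\qquad \nu_k(\kappa)=|\kappa(1+p^k)-1|. \]
We call $\phi$ \emph{rapid} if $\lambda^k\mu_k(\phi)$ is bounded for every $\lambda>1$. Note that $\nu_1<1$. Moreover $\nu_k\leq\nu_1^{p^{k-1}}$ if the coefficients have characteristic $p$ or if $\kappa$ has finite order.

\begin{lemma}\label{inequality}
If $\phi$ has weight $\kappa$ and $g\in K(k)$, then
\[ \|g\phi-\phi\|\leq\max(\mu_k(\phi),\nu_k\|\phi\|),\qquad \mu_k(U\phi)\leq\max(\mu_{k+1}(\phi),\nu_k\|\phi\|). \]
\end{lemma}
\begin{proof}
The first inequality follows from the Iwahori decomposition. The second follows from the identity
\[ \begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}p&a\\0&1\end{pmatrix}=\begin{pmatrix}p&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \frac{pc}{1-ac}&1\end{pmatrix}\begin{pmatrix}1-ac&-a^2c/p\\0&(1-ac)^{-1}\end{pmatrix}.\qedhere \]
\end{proof}

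\begin{prop}\label{eigenvector}
Let $r$ be a representation over $L$ with parameter $\delta$, whose trace is a non-constant point $y$ of $R_p$. Let $V$ be a simple module over $eEe\otimes_yL$. Then $\Pi(V)$ contains a rapid vector $\phi\neq0$ of weight $\eta|_{\Z_p^\times}$ with $U\phi=\eta(p)\phi$. Here $\eta=\delta$ if $r$ is irreducible, and $\eta\in\{\delta,\psi\delta^{-1}\}$ otherwise.
\end{prop}
\begin{proof}
If $r$ is irreducible, then $V=r$. Choose weight two pairs $(r_n,\eta_n)\to(r,\delta)$ by Corollary~\ref{local approx}, and put $V_n=r_n$. Almost all $r_n$ are irreducible.

If $r$ is reducible, then $V$ is a character of infinite order. Write $\O_L=\F[\![u]\!]$, lift $V$ to $\O[\![u]\!]^\times$, and specialize at $u=p^{1/n}$. This gives characters $V_n\to V$. For almost all $n$, (P4) applies to $r_n=V_n\oplus\psi V_n^{-1}$. Let $\eta_n$ be a constituent of $r_n$ with $I(\eta_n)\subset\Pi(V_n)$.

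In both cases $\eta_n\to\eta$, with $\eta$ as in the statement. The characteristic function of $\mat1{\Z_p}01$ in the big cell gives, by (P4), a vector $\phi_n\in\Pi(V_n)$ of weight $\eta_n|_{\Z_p^\times}$ with $U\phi_n=\eta_n(p)\phi_n$. Using $|\cdot|_n$ and the standard basis of $V_n$, we normalize $\|\phi_n\|=1$.

Either $\phi_n$ is smooth or $|\eta_n(p)|_n=1$. So iterating Lemma~\ref{inequality} gives
\[ \mu_k(\phi_n)\leq\sup_{j\geq0}|\eta_n(p)|_n^{-j-1}\,\nu_{k+j}(\eta_n). \]
In the smooth case $\nu_{k+j}(\eta_n)\leq\nu_1(\eta_n)^{p^{k+j-1}}$. In the other case the right side is $\nu_k(\eta_n)$. We also have $\nu_k(\eta_n)\to\nu_k(\eta)$ and $|\eta_n(p)|_n\to|\eta(p)|$. Hence $\lim_n\mu_k(\phi_n)$ decreases faster than any exponential in $k$.

Define $\phi:eP\to V\otimes_L\Omega$ by $\phi(z)=\lim_n\phi_n(z)$. It is $eEe$-linear, because $eEe$ is spanned over $R_p$ by group elements. Let $P_k\subset eP$ be the closed subgroup generated by $\m_{R_p}^keP$ and the $(g-1)eP$ for $g\in K(k)$. It is open, because $eP/\m_{R_p}^keP$ is dual to a representation of finite length. By Lemma~\ref{inequality}, and since $\m_{R_p}$ is finitely generated,
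\[ \lim_n\ \sup_{z\in P_k}|\phi_n(z)|_n\longrightarrow0\qquad\text{as }k\to\infty. \]
Thus $\phi$ is continuous. Fix $k$ for which this limit is less than $1$. For almost all $n$, the norm of $\phi_n$ is attained on a fixed finite set of representatives of $eP/P_k$. So $\phi\neq0$.

The vector $\phi$ is rapid and has the required weight and eigenvalue. By the Hahn--Banach theorem over the local field $L$, some bounded $L$-linear map $\Omega\to L$ has non-zero composite with $\phi$. This composite is the desired vector.
\end{proof}

\section{Quaternionic modular forms}\label{s:forms}

\subsection{Definitions}

Let $F$, $\rhobar$ and $R$ be as in \S\ref{ss:pseudo}. Assume now that $d$ is even and that $p$ splits completely in $F$. Let $D$ be the totally definite quaternion algebra over $F$ split at all finite places, and put $G=\prod_{v\mid p}\GL_2(F_v)$. For $v\mid p$, let $R_v$, $P_v$ and $E_v$ be the reductions \emph{modulo $\varpi$} of the objects of Section~\ref{s:local} for $\rhobar|_{\Gal_{F_v}}$, and let $\m_v$ be the maximal ideal of $R_v$. A point $y$ of $R$ restricts to points $y_v$ of the $R_v$.

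Let $Q$ be a finite set of finite places not dividing $p$. For $q\in Q$, let $\Delta_q$ be the quotient of $k(q)^\times$ of order $p^2$ if there is one, and the trivial group otherwise. Put $\Delta=\prod_q\Delta_q$. Let $K_0(Q)$ be the tame level that is Iwahori at $Q$ and maximal elsewhere. Let $K^-(Q)$ be the kernel of the map $K_0(Q)\to\Delta$ given by the ratio of the diagonal entries.

Let $H(Q)$ be the space of locally constant functions
\[ D^\times\backslash(D\otimes_F\mathbf A_{F,f})^\times/K_0(Q)\to\F \]
with central character $\zeta$, localized at the Hecke eigensystem of $\rhobar$. Define $H^-(Q)$ in the same way using $K^-(Q)$. These are admissible representations of $G$.

The stabilizers arising in these double quotients are finite modulo the centre, and they embed in $\PGL_2(F_w)$ for each finite place $w$. The group $K_v=K(1)\cap\SL_2(\Z_p)$ is torsion-free. Hence $H(Q)^\vee$ is finite free over $\F[\![\prod K_v]\!]$, and $H^-(Q)^\vee$ is finite free over $\F[\![\prod K_v]\!][\Delta]$. For the same reason, forms of small level at $p$ lift to weight two forms over $\O$. So the mod $\varpi$ pseudodeformation ring $R_Q$, with ramification allowed at $Q$, acts on both spaces. Note that $R_\emptyset=R$.

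We use local-global compatibility in the following form. For each $v\mid p$, both spaces lie in the block attached to $\rhobar|_{\Gal_{F_v}}$, and the actions of $R_v$ through the centre of the block and through $R_Q$ agree. This is \cite[Theorem 3.5.5]{Pan}. The remaining block for $p=3$ is treated in \cite[\S3]{Zh1}, using~\cite{PT}.

For the group $G$, the irreducible objects are tensor products, and $\mathbf P=\htimes P_v$ is a projective generator modulo $\varpi$, with endomorphism ring $\mathbf E=\htimes E_v$ \cite[Appendix B]{GN}. We define
\[ M(Q)=\Hom(\mathbf P,H(Q)^\vee),\qquad M^-(Q)=\Hom(\mathbf P,H^-(Q)^\vee),\qquad M=M(\emptyset). \]
Admissible representations have socles of finite length, so these modules are finite over $\mathbf E$. By (P1) they are finite over $\htimes R_v$, and therefore over $R_Q$.

\subsection{Depth and projective dimension}

The next argument is a variant of the dimension estimates in~\cite{GN} and~\cite{Pan}.

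\begin{prop}\label{depth}
For any set $\Sigma$ of places above $p$, the depth of $M(Q)$ with respect to the ideal $\m_\Sigma=\sum_{v\in\Sigma}\m_v$ is at least $2|\Sigma|$.
\end{prop}
\begin{proof}
We must show that the Koszul complex of $M(Q)$ on generators of $\m_\Sigma$ has no cohomology in degrees below $2|\Sigma|$. By exactness of $\Hom(\mathbf P,-)$, we may replace $M(Q)$ by $H(Q)^\vee$. By exactness of inverse limits of compact modules, we may then pass to coinvariants for an open subgroup of $\prod_{v\notin\Sigma}K_v$.

The resulting Koszul complex $C$ lies in degrees $\geq0$ and consists of finite free modules over $\Lambda=\F[\![\prod_{v\in\Sigma}K_v]\!]$. Its cohomology groups are dual to admissible representations of $\prod_{v\in\Sigma}\GL_2(F_v)$ killed by $\m_\Sigma$. By (P1) these have finite length. By (P3) they have Gelfand--Kirillov dimension at most $|\Sigma|$.

The ring $\Lambda$ is Auslander regular, and the grade and Gelfand--Kirillov dimension of a non-zero module add up to $3|\Sigma|$ (see~\cite{Ve} and \cite[\S2]{EP2}). So the cohomology of $C$ has grade at least $2|\Sigma|$. By the Auslander condition, so does the cohomology of $C^*=\Hom_\Lambda(C,\Lambda)$. The spectral sequence
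\[ \mathrm{Ext}^j_\Lambda(H^{-i}(C^*),\Lambda)\Rightarrow H^{i+j}(C) \]
is thus supported in $i\geq0$ and $j\geq2|\Sigma|$.
\end{proof}

\begin{prop}\label{pd}
If $Q$ contains a place $w$ with $\Nm w\not\equiv1\pmod p$, then $M(Q)$ has finite projective dimension over $\mathbf E$.
\end{prop}
\begin{proof}
Modulo the centre, the Iwahori subgroup at $w$ has pro-order prime to $p$. So the stabilizers have order prime to $p$, and $H(Q)$ is injective, with central character $\zeta$, for every product $\mathcal K\subset G$ of vertex and edge stabilizers. By (P2), the same holds for $\mathbf P^\vee=\bigotimes J_v$. Let $H(Q)\to J^\bullet$ be the minimal injective resolution in the block over $\F$. Its terms are summands of finite sums of copies of $\mathbf P^\vee$, so it splits over each $\mathcal K$.

Let $\pi=\bigotimes\pi_v$ be irreducible. Let $C_v$ be the resolution of $\pi_v$ in (P3), and put $C=\bigotimes C_v$. Any map $\ind W_1\to J_v$ has image of finite length. The pushout of $\ind W_0$ along the map onto this image also has finite length, so the map extends to $\ind W_0$ by injectivity of $J_v$. Thus $\Hom(C_v,J_v)$ has cohomology only in degree $0$. The $W_i$ are finite-dimensional, so the same is true of
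\[ \Hom_G(C,\mathbf P^\vee)=\textstyle\bigotimes_v\Hom(C_v,J_v). \]
The double complex $\Hom_G(C,J^\bullet)$ now shows that $\Hom_G(\pi,J^\bullet)$ and $\Hom_G(C,H(Q))$ have the same cohomology. The latter complex lies in degrees $[0,d]$. By minimality, $J^i=0$ for $i>d$.
\end{proof}

\subsection{Changing the tame level}

For $q\in Q$, choose a Frobenius lift $\Frob_q$ and an element $\tau_q$ of inertia generating tame inertia. Define elements of $R_Q$ by
\[ s_q=\tr\tau_q-2,\qquad \theta_q=(\Nm q+1)^2-\Nm q\cdot(\tr\Frob_q)^2/\psi(\Frob_q). \]

\begin{lemma}\label{level}
\begin{enumerate}
\item The module $M^-(Q)$ is flat over $\F[\Delta]$, with coinvariants $M(Q)$. The element $s_q$ acts on it as $\gamma_q+\gamma_q^{-1}-2$ for a generator $\gamma_q$ of $\Delta_q$.
\item In $\Spec R_Q$ we have $\Supp M\subset\Supp M(Q)\subset\Supp M\cup\bigcup_qV(\theta_q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
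The exact functor $\Hom(\mathbf P,-)$ commutes with tensoring by finite $\F[\Delta]$-modules, which gives the first claim. The formula for $s_q$ may be checked on eigenforms in characteristic $0$. If $\Delta_q$ acts on such a form by $\chi$, then inertia at $q$ has trace $\chi+\chi^{-1}$, by classical local-global compatibility.

The first inclusion in (2) follows from $H(\emptyset)\subset H(Q)$. For the second, let $\iota$ be the sum of the two degeneracy maps from level $Q\smallsetminus\{q\}$ to level $Q$, and let $\iota'$ be the pair of trace maps. Then $\iota'\iota$ is a $2\times2$ matrix of Hecke operators with determinant $(\Nm q+1)^2-S_q^{-1}T_q^2=\theta_q$. We claim that
\[ \theta_q=\iota\circ\mathrm{adj}(\iota'\iota)\circ\iota'. \]
Again we may check this in characteristic $0$. It is formal on the image of $\iota$, and both sides vanish on forms that are Steinberg at $q$. So $\theta_q$ on $M(Q)$ factors through $M(Q\smallsetminus\{q\})^2$, and we conclude by induction.
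\end{proof}

\subsection{Trianguline points of given weight and slope}

\begin{prop}\label{count}
Fix $\kappa:\Z_p^\times\to L^\times$ and $c>0$. Only finitely many points $y$ of $R$ in $\Supp M$ have the following property: for all $v\mid p$, the point $y_v$ is non-constant and $\rho_y|_{\Gal_{F_v}}$ has a parameter $\delta_v$ with $\delta_v|_{\Z_p^\times}=\kappa$ and $|\delta_v(p)|=c$.
\end{prop}
\begin{proof}
We bound the size of any finite set of such points, independently of $L$. So we may assume they are all defined over $L$. Put $H=H(\emptyset)$. The $y$-eigenspace of $R$ in the Banach representation $\Hom_\F^{\cts}(H^\vee,L)$ is
\[ \Hom_{\mathbf E}^{\cts}(\mathbf P,\Hom_R(M,L)), \]
where $R$ acts on $L$ through $y$. After enlarging $L$, the non-zero module $\Hom_R(M,L)$ contains a tensor product of simple modules $N_v$ over the algebras $E_v\otimes_{y_v}L$. By Lemma~\ref{morita}, $eN_v$ is simple and $\Hom_{E_v}^{\cts}(P_v,N_v)=\Pi(eN_v)$.

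The tensor product of the vectors of Proposition~\ref{eigenvector} is then a non-zero vector $\phi_y$ in the $y$-eigenspace. At each $v$ it is rapid, of weight $\kappa$ or $\psi\kappa^{-1}$. It is an eigenvector of $\mathbf U=\prod_vU_v$ with eigenvalue of absolute value $c^d$. The $\phi_y$ are linearly independent. There are at most $2^d$ systems of weights, so it suffices to bound the dimension $n$ of the span $W$ of those $\phi_y$ with a given system.

Write $\mu_k$ for the maximum of the quantities $\mu_k$ at the places $v\mid p$. Lemma~\ref{inequality} remains true for $\mathbf U$ and $\prod_vK(k)$, because each $U_v$ has norm at most $1$ and commutes with the other factors of $G$. Choose $\lambda>\max(1,c^{-d})$. Then choose $k_0$ with $\lambda^{k-k_0+2}\nu_k(\kappa)\leq1$ for all $k\geq k_0$. Define a norm on $W$ by
\[ \|\phi\|'=\max\Bigl(\|\phi\|,\ \sup_{k\geq k_0}\lambda^{k-k_0+1}\mu_k(\phi)\Bigr). \]
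The second inequality of Lemma~\ref{inequality} gives
\[ \|\mathbf U\phi\|'\leq\max(\|\phi\|,\lambda^{-1}\|\phi\|')\leq\|\phi\|'. \]
Let $z_1,\dots,z_s\in H^\vee$ lift a basis of the coinvariants under $\prod_vK(k_0)$. If $\phi$ kills every $z_i$, the first inequality of that lemma gives $\|\phi\|\leq\mu_{k_0}(\phi)\leq\lambda^{-1}\|\phi\|'$.

So $\mathbf U$ has norm at most $1$ on $W$, and at most $\lambda^{-1}$ on a subspace of codimension at most $s$. Computing the determinant in an orthogonal basis adapted to this subspace, we find
\[ c^{dn}=|\det(\mathbf U\mid W)|\leq\lambda^{s-n}. \]
Since $c^d\lambda>1$, this bounds $n$.
\end{proof}

\section{Pro-modularity and modularity}\label{s:modularity}

\subsection{Pro-modularity}

We keep the setting of Section~\ref{s:forms}. Call a point $y$ of $R$ \emph{good} if $\rho_y$ is strongly irreducible and every $y_v$ is non-constant. We need the following criterion.

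\begin{thm}[{\cite[Theorem 3.1]{BIK}}]\label{bik}
Let $A\to B$ be a local map of noetherian local rings. Suppose a non-zero finite $B$-module has flat dimension at most $\edim A-\edim B$ over $A$. Then it is free over $B$, and $\dim A-\dim B=\edim A-\edim B$.
\end{thm}

\begin{prop}\label{tw}
If $y\in\Supp M$ is good, then $\Spec R_y\subset\Supp M$ and $\dim R_y\leq2d-1$.
\end{prop}
\begin{proof}
Put $\rho=\rho_y$ and $W=\ad^0\rho$. We first choose auxiliary primes. Call $g\in\Gal_{F,p}$ \emph{generic} if $\tr\rho(g)\notin\overline\F_p$. The ratio of the eigenvalues of such an element has infinite order. Generic elements form an open set, and we claim it is dense. Otherwise $\tr\rho$ is constant on a coset $g\Gamma$ of an open subgroup. Then $\tr(\rho(g)(\rho(h)-1)\rho(h'))=0$ for all $h,h'\in\Gamma$. Since $\rho(\Gamma)$ spans the matrix algebra, $\rho(\Gamma)=1$, which is absurd.

Let $\xi$ be a cocycle with non-zero class in $H^1(\Gal_{F,p},W(1))$. By strong irreducibility, its class remains non-zero over $F(\mu_{p^2})$. There it defines a non-trivial first-order deformation of an irreducible representation, so the trace also deforms non-trivially. Hence $\tr(\xi(g)\rho(g))\neq0$ for some $g$ fixing $\mu_{p^2}$.

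By Chebotarev's theorem, we may take $g$ to be a generic Frobenius element at a place $q$. Then $\Nm q\equiv1\pmod{p^2}$ and $\xi$ is non-trivial at $q$. Repeating this, we find a finite set $Q_1$ of such places for which
\[ H^1(\Gal_{F,p},W(1))\to\textstyle\bigoplus_{q\in Q_1}H^1(F_q,W(1)) \]
is injective. Choose also a place $w$ with generic Frobenius and $\Nm w\not\equiv1\pmod p$, and put $Q=Q_1\cup\{w\}$.

Local duality gives $h^2(F_q,W)=1$ for $q\in Q_1$ and $h^2(F_w,W)=0$. Put $h=\sum_{v\mid p}h^2(F_v,W)$. The Greenberg--Wiles formula holds for $W$, by passage to the limit from finite coefficients. With Lemma~\ref{tangent}, it gives
\[ \edim(R_Q)_y=2d+h+|Q_1|-1. \]

Next we choose the base ring. If $\rho|_{\Gal_{F_v}}$ is irreducible, put $A_v=R_v$. Otherwise let $A_v\subset R_v$ be a Noether normalization, which is a power series ring in three variables. In the latter case the ratio of the two constituents has infinite order, so $h^2(F_v,W)=0$. In both cases $t_y(A_v)=3+h^2(F_v,W)$. Moreover $E_v$ has finite projective dimension over $A_v$ at $y$, by Lemma~\ref{morita} or by regularity.

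Let $A'=(\htimes A_v)_y$. It has dimension $3d-1$ and embedding dimension $3d+h-1$. Tensoring resolutions shows that the localization of $\mathbf E$ has finite projective dimension over $A'$. By Proposition~\ref{pd}, so does the finite module $M(Q)\otimes_{\htimes A_v}A'$. Its depth is at least $2d-1$ by Proposition~\ref{depth}. By the Auslander--Buchsbaum formula, its projective dimension is at most $d$.

Now let $q$ range over $Q_1$ and put
\[ S=\F[s_q]/(s_q^2),\quad A=A'\otimes_\F S,\quad B=(R_Q/(s_q^2))_y,\quad M'=M^-(Q)\otimes_{R_Q}B. \]
Then $\edim A-\edim B\geq d$, and $M'\neq0$ by Lemma~\ref{level}. The element $s_q$ acts as a unit times $(\gamma_q-1)^2$, and $p^2\geq4$. So $\F[\Delta]/(s_q^2)$ is free over $S$, and $M'$ is $S$-flat. The quotient $M'/(s_q)M'$ is an iterated extension of copies of $M(Q)_y$. If $k$ is the residue field of $A$, it follows that
\[ \mathrm{Tor}_i^A(k,M')=\mathrm{Tor}_i^{A'}(k,M'/(s_q)M')=0\qquad\text{for }i>d. \]
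Thus $M'$ has flat dimension at most $d$ over $A$. By Theorem~\ref{bik}, it is free over $B$, and $\dim B\leq2d-1$.

The ring $R_y$ is a quotient of $B$. This gives the dimension bound and shows that $\Spec R_y\subset\Supp M(Q)$. No $\theta_q$ with $q\in Q$ vanishes at $y$, since the Frobenius elements are generic. Lemma~\ref{level}(2) finishes the proof.
\end{proof}

\begin{thm}\label{promodular}
If $M\neq0$, then every point $y$ of $R$ with $\rho_y$ irreducible lies in $\Supp M$.
\end{thm}
\begin{proof}
Put $Y=\Supp M$. By Proposition~\ref{depth}, each component of $Y$ has dimension at least $2d$, and $Y\cap V(\m_v)$ has codimension at least $2$ in $Y$. With Lemma~\ref{small}, this shows that good points are dense in $Y$. Hence $Y$ lies in the set $X$ of Proposition~\ref{connected}, and $\dim Y=2d$ by Proposition~\ref{tw}. The points of $Y$ that are not good therefore lie in a closed set of dimension at most $\max(d,2d-2)=2d-2$.

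Suppose $Y\neq X$, and let $Y'$ be the union of the components of $X$ not contained in $Y$. By Proposition~\ref{tw}, $Y\cap Y'$ contains no good point. So $Y'\neq X$ and $\dim(Y\cap Y')\leq2d-2$. This contradicts Proposition~\ref{connected}.
\end{proof}

\subsection{Finiteness over $\Q$}

From now on $\rho$ is as in Theorem~\ref{main}. Let $S$ be the set of primes dividing $Np$, choose a stable lattice, and let $\rhobar$ be its reduction. The character $\det\rho/\det\rhobar$ takes values in the torsion-free pro-$p$ group $1+\m_L$. It is therefore unramified outside $p$ and has a square root with the same property. Twisting by such a character changes neither $N$, nor $\delta_1(p)$, nor $\rho\otimes(\delta_1\circ\varepsilon)^{-1}$. So we may assume that $\det\rho$ is the reduction of $\psi=\zeta\varepsilon^{-1}$.

Put $\delta=\delta_1$. Let $R^\square$ be the universal lifting ring of $\rhobar$ for $\Gal_{\Q,S}$, with determinant $\psi$.

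\begin{lemma}\label{field}
There is a totally real field $F$ of even degree, in which $p$ splits completely, with the following properties. The representation at every point of $R^\square$ is unramified outside $p$ over $F$, and the module $M$ attached to $(\rhobar|_{\Gal_F})^{\mathrm{ss}}$ is non-zero.
\end{lemma}
\begin{proof}
Let $\ell\mid N$. On $I_\ell\cap\ker\rhobar$, a lift of $\rhobar$ factors through the maximal pro-$p$ quotient, which is $\Z_p$. A generator is conjugate to a higher power of itself, so its eigenvalues are roots of unity congruent to $1$. In characteristic $p$ it is therefore unipotent, of order dividing $p$. So one open subgroup of $I_\ell$ acts trivially at all points of $R^\square$.

The representation $\rhobar^{\mathrm{ss}}$ arises from a cuspidal eigenform $f$ of weight at least $2$, by~\cite{KW} if it is irreducible and by~\cite{BM} otherwise. We use solvable totally real extensions with prescribed completions \cite[Lemma 4.1.2]{CHT}, always split at $p$. Choose such an $F_1$ of even degree that has the first property. We also arrange that, away from $p$, the base change of $f$ has level $K_0(Q)$ for a non-empty set $Q$ of places with norm $1$ modulo $p^2$.

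By the Jacquet--Langlands correspondence, $H(Q)\neq0$ over $F_1$, since the coefficient system is trivial modulo $\varpi$ at small level at $p$. We now use the base change trick of Skinner and Wiles. At small level at $p$, the $\O$-valued forms of tame level $K^-(Q)$ localized at $\rhobar$ are non-zero and free over $\O[\Delta]$. So there is an eigenform lifting $\rhobar^{\mathrm{ss}}$ on which every $\Delta_q$ acts non-trivially. It is a ramified principal series at each $q\in Q$, and hence corresponds to a cuspidal Hilbert eigenform. Over a further extension $F$ it is unramified outside $p$. Its transfer to the quaternion algebra over $F$ shows that $M\neq0$.
\end{proof}

\begin{thm}\label{finite}
Fix $\kappa$ and $c$. Consider pairs $(\rho',\delta')$, where $\rho'$ is an irreducible representation coming from a point of $R^\square$, and $\delta'$ is a parameter of $\rho'|_{\Gal_{\Q_p}}$ with $\delta'|_{\Z_p^\times}=\kappa$ and $|\delta'(p)|=c$. These pairs form finitely many isomorphism classes over $\overline L$.
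\end{thm}
\begin{proof}
Each $\rho'$ has at most two parameters. At most one $\rho'$ has constant trace, and we discard it. The others have infinite projective image.

Let $F$ be as in Lemma~\ref{field}. We claim that $\rho'$ stays irreducible over the Galois closure of $F$. Otherwise, since complex conjugation is not scalar, $\rho'$ is induced from a character of a real quadratic field. Such a field has only one $\Z_p$-extension, so the projective image would be finite.

By Theorem~\ref{promodular}, $\rho'|_{\Gal_F}$ gives a non-constant point $y\in\Supp M$. Since $M$ is finite over $\htimes R_v$, some $y_v$ is non-constant. Then all of them are, because each $\Gal_{F_v}$ is conjugate to $\Gal_{\Q_p}$ in $\Gal_\Q$. Proposition~\ref{count} leaves finitely many possibilities for $y$. Finally, $\rho'$ is a constituent of the induction of $\rho_y$ to $\Gal_\Q$.
\end{proof}

\subsection{Minimal lifts}

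\begin{lemma}\label{minimal}
There is an integral quotient $A^\square$ of $R^\square$, of dimension at least $6$, such that $\rho$ comes from a point of $A^\square$ and every specialization of $A^\square$ to $\overline\Q_p$ has prime-to-$p$ conductor dividing $N$.
\end{lemma}
\begin{proof}
Swan conductors depend only on $\rhobar$. So we need a condition only at those $\ell\mid N$ for which $\rho^{I_\ell}$ is a line. At such a prime, $\rho|_{\Gal_{\Q_\ell}}=\mat{\chi_1}*0{\chi_2}$ in a suitable basis of the lattice, with $\chi_1$ unramified. Writing $\O_L=\F[\![u]\!]$, we construct a lift to $\O[\![u]\!]$ with determinant $\psi$ and with trace $1+\zeta$ on $I_\ell$.

If $\chi_2$ is ramified, the extension splits, and we lift $\chi_1$ to an unramified character. Otherwise inertia acts by non-trivial unipotent matrices. This forces $\chi_1=\chi_2\omega$, so $\chi_1^2=\zeta$. We lift the diagonal to $(\tilde\chi_1,\tilde\chi_1\varepsilon^{-1})$, where $\tilde\chi_1$ is the Teichm\"uller lift. The upper right entries of Frobenius and of a tame generator may then be lifted arbitrarily.

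For each $\ell\mid N$, the local lifting ring $R_\ell^\square$ is $\O$-flat and equidimensional of dimension $4$ \cite[Theorem 2.5]{Sh}. Choose a minimal prime $\mathfrak q_\ell$ whose component contains $\rho|_{\Gal_{\Q_\ell}}$, and contains the lift above when we have constructed one. Traces of inertia are sums of roots of unity, so they are constant on a component. In the cases above they equal $1+\zeta$ on the whole component, and each of its $\overline\Q_p$-points has an $I_\ell$-invariant vector.

Put $W=\ad^0\rhobar$ and let $n$ be the number of primes dividing $N$. Relative obstruction theory \cite[\S4.1]{Ki2} presents $R^\square$ over $\htimes_{\ell\mid N}R_\ell^\square$ with $\dim\ker\alpha$ variables and at most $\dim\mathrm{coker}\,\alpha+\dim\ker\beta$ relations, where
\[ \alpha:Z^1(\Gal_{\Q,S},W)\to\bigoplus_{\ell\mid N}Z^1(\Q_\ell,W),\quad \beta:H^2(\Gal_{\Q,S},W)\to\bigoplus_{\ell\mid N}H^2(\Q_\ell,W). \]
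The map $\beta$ is surjective by Poitou--Tate duality, because the place $p$ is omitted. The quantity $\dim Z^1-h^2$ equals $5$ globally and $3$ at each $\ell$. So the number of variables minus the number of relations is at least $5-3n$. Every component of $R^\square/(\mathfrak q_\ell)_\ell$ therefore has dimension at least $(1+3n)+(5-3n)=6$. We take a component containing $\rho$.
\end{proof}

\subsection{Modularity}

We recall the Fontaine--Mazur theorem for odd $p$. An odd, irreducible, finitely ramified representation $\Gal_\Q\to\GL_2(\overline\Q_p)$ that is de Rham at $p$ with distinct Hodge--Tate weights arises, up to twist, from a cuspidal eigenform. This rests on the work of many authors, including Skinner--Wiles, Kisin, Emerton and Khare--Wintenberger. It was completed in \cite[Theorem 1.0.4]{Pan} and, for $p=3$, in \cite[Theorem 1.0.2]{Zh1}.

We also recall three properties of $\mathscr C(N)$ from~\cite{AIP,JN1}. It is finite over $\mathscr W\times\mathbf G_m$ via the weight and $U_p$, where $\mathscr W$ is the analytic locus of $\mathrm{Spa}\,\Z_p[\![\Z_p^\times]\!]$. It is locally quasi-finite over $\mathscr W$. It contains the eigensystem of every classical cuspidal eigenform of finite slope and tame level dividing $N$.

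\begin{proof}[Proof of Theorem~\ref{main}]
Write $\O_L=\F[\![u]\!]$. A non-constant element of $L$ has infinite orbit under the isometric automorphisms $\sigma_j:u\mapsto u+u^j$ for $j\geq2$. If $\delta|_{\Z_p^\times}$ had finite order, it would be fixed by every $\sigma_j$. Since $\tr\rho$ is non-constant, the pairs $(\sigma_j\rho,\sigma_j\delta)$ would then contradict Theorem~\ref{finite}. As $\delta_1\delta_2^{-1}=\delta^2\psi^{-1}$, this proves (1).

By Theorem~\ref{finite} and Lemma~\ref{minimal}, case (a) of Proposition~\ref{approx} applies. We obtain pairs $(\rho_n,\delta_n)\to(\rho,\delta)$ that are weight two pairs at $p$. Each $\rho_n$ is odd with prime-to-$p$ conductor dividing $N$, and almost all are irreducible.

By Lemma~\ref{weight two} and the Fontaine--Mazur theorem, $\rho_n\otimes(\delta_n\circ\varepsilon)^{-1}$ comes from a newform of weight two. Its Weil--Deligne representation at $p$ is the sum of a ramified character and the unramified character with value $\delta_n(p)$. So the newform has $U_p$-eigenvalue $\delta_n(p)$, and it defines a point $z_n\in\mathscr C(N)(\overline\Q_p)$.

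Let $T$ be the function on $\mathscr W$ that sends a weight $\kappa$ to $\kappa(1+p)-1$. Comparing determinants gives $T(z_n)\to t:=\delta(1+p)^2-1$, and $0<|t|<1$ by (1). Hence, for a suitable integer $h$, almost all $z_n$ lie in the affinoid
\[ \mathrm{Spa}\,B=\{\,|p|\leq|T|\neq0,\ \ |T|^h\leq|U_p|\leq1\,\}\subset\mathscr C(N). \]
We have $B=B_0[1/T]$ for a ring of definition $B_0$, and each $z_n$ is bounded by $1$ on $B_0$. So the $z_n$ have a limit $z:B\to\Omega$, which is a continuous ring homomorphism killing $p$.

By quasi-finiteness, $B/p$ is finite-dimensional over $\F_p(\!(T)\!)$. Thus $z$ is a characteristic $p$ point of $\mathscr C(N)$ with values in a finite extension of $L$. It satisfies $z(U_p)=\delta(p)$ and
\[ z(T_\ell)=\tr\bigl(\rho\otimes(\delta\circ\varepsilon)^{-1}\bigr)(\Frob_\ell)\qquad\text{for }\ell\nmid Np. \]
By Chebotarev's theorem, this proves (2).
\end{proof}

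\begin{proof}[Proof of Corollary~\ref{iff}]
One implication is Theorem~\ref{main}. Conversely, by~\cite{Be2} the representation at a characteristic $p$ point is trianguline with $\delta_1$ unramified. Its weight has infinite order, so $\delta_1\delta_2^{-1}$ does too.

Suppose the projective image were finite. Then a twist of $\rho$ would be defined over a finite field. Its parameters, of which there are at most two, would be permuted by the automorphisms $\sigma_j$ above. They would therefore have finite order, and so would $\delta_1\delta_2^{-1}$. This is a contradiction.
\end{proof}

\begin{remark}\label{finite image}
If $\rho$ has finite projective image, then it is a twist of $\rhobar$. The last argument shows that it is trianguline exactly when $\rhobar$ is reducible at $p$. By the refined form of Serre's conjecture~\cite{KW}, a twist of $\rhobar$ is then the closed point of a Hida family. This point lies over the non-analytic locus of $\mathrm{Spa}\,\Z_p[\![\Z_p^\times]\!]$, which is not part of $\mathscr W$.
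\end{remark}

\end{document}
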